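\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\GeV}{\mathrm{GeV}}

\begin{document}

\title{Colour-Singlet $J/\psi\,\Upsilon$ Production at LHC\\
to All Orders in High Energy Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Production of a $J/\psi\,\Upsilon$ pair with large rapidity separation $Y$ is
studied. The direct colour-singlet reaction $gg\to J/\psi\,\Upsilon$ starts at
one loop, and its cross section has so far been known only at the lowest order
$\alpha_s^6$. We sum the leading logarithms $\alpha_s^6(\alpha_sY)^n$ for all
$n$, with exact dependence on both meson masses and on the momentum transfer.
The result is an infrared finite cross section for pairs with small total
transverse momentum. Its $\alpha_s^7Y$ term and the all-order forward amplitude
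are obtained in closed form. The amplitude is governed by a Regge cut that lies
$(2\ln2-1)\,3\alpha_s/\pi$ above the gluon trajectory. For $p_T$ of the order
of the meson masses this enhances the direct channel relative to the
$\chi_c\chi_b$ and colour-octet ones.
\end{abstract}

\section{Introduction}

Pairs of heavy quarkonia have served as a test of QCD since the first double
$J/\psi$ events were recorded by NA3 \cite{NA3}. They can be created either in
one partonic collision (single parton scattering, SPS) or in two (double parton
scattering, DPS). The $J/\psi\,\Upsilon$ final state is special, because its
colour-singlet SPS cross section vanishes at orders $\alpha_s^4$ and
$\alpha_s^5$. Evidence for it was reported by D0 \cite{D0}, and LHCb has
measured the cross section $133\pm22\pm7\pm3$~pb at 13~TeV \cite{LHCb}. To
extract the DPS part, an SPS prediction of $20^{+52}_{-15}$~pb was subtracted,
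so higher orders in SPS are of direct interest.

Three SPS channels were compared with DPS in papers \cite{Luchinsky,LLP}:
radiative decays of $\chi_c\chi_b$ pairs, colour-octet (CO) states, and the
loop-induced reaction $gg\to J/\psi\,\Upsilon$. The last one was estimated in
the high energy limit, following \cite{Kiselev,GPS}. Shao and Zhang \cite{SZ}
then computed the full $O(\alpha_s^6)$ cross section numerically and found the
loop to be its largest colour-singlet part. For $J/\psi$ pairs the same diagrams
become the leading colour-singlet contribution at large rapidity separation $Y$
\cite{LSYZ}.

In that region every further power of $\alpha_s$ comes with a factor $Y$, and
the series has to be summed with the BFKL equation \cite{BFKL}. For $J/\psi$
pairs this was done in \cite{HKNS} for the channels that start with exchange of
one gluon, and next-to-leading impact factors for several such channels are now
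available \cite{Fucilla}. These calculations do not cover the loop-induced
channel, where two gluons are exchanged in the symmetric colour octet. To our
knowledge no correction to its lowest order has been calculated.

Below we obtain the leading logarithmic (LL) corrections to this channel at all
orders. The main results are the amplitude (\ref{eq:master}) and the cross
section (\ref{eq:hadr}). We rely on the impact factor of Ginzburg, Panfil and
Serbo \cite{GPS} and on the spectrum of the octet BFKL kernel, found by Bartels,
Lipatov and Sabio Vera \cite{BLS} in a study of six-gluon amplitudes in
$\mathcal N=4$ theory. What is new is the solution for massive quarkonia and its
consequences for the cross section.

Section \ref{sec:partonic} contains the partonic amplitude. In section
\ref{sec:hadronic} real gluons are added and the hadronic cross section is
presented. The results and their limits of validity are collected in the last
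section.

\section{Partonic Cross Sections\label{sec:partonic}}

Let the indices $1$ and $2$ refer to $J/\psi$ and $\Upsilon$. We work at leading
order in the quark velocity, with $M_1=2m_c$, $M_2=2m_b$ and decay constants
defined by $\langle0|\bar Q\gamma^\mu Q|V\rangle=fMe^\mu$. Transverse vectors
are written as complex numbers. The $J/\psi$ has transverse momentum $q$, so
$|q|=p_T$ and $\hat t=-|q|^2$. The LL limit is $\alpha_s\to0$ at fixed masses,
$q$ and
\[
\lambda=\ab Y,\qquad \ab=\alpha_sN_c/\pi,\qquad N_c=3 .
\]

\subsection{Lowest order}

We first recall the lowest order, since our normalisation differs from that of
\cite{Luchinsky,LLP}. By charge conjugation each quark line absorbs three gluons
with the colour factor $d^{abc}/4$. One is incoming. The other two are exchanged
and carry transverse momenta $l$ and $l'=q-l$.

Consider the meson with momentum $P$ and polarisation $e$ that moves along the
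incoming gluon $k_1$. Its spin projector is $f\hat e^*(\hat P+M)/(4N_c)$, where
$\hat P=P_\mu\gamma^\mu$. At large $\hat s$ both exchanged gluons have
polarisation $k_2$, and their momenta are orthogonal to $k_2$. In the gauge
$\epsilon\cdot k_2=0$ each of the six Dirac traces equals
$\pm M\hat s^2(e^*\cdot\epsilon')$, where
$\epsilon'=\epsilon-k_2(P\cdot\epsilon)/(P\cdot k_2)$. The minus sign belongs to
the two orderings with the incoming gluon in the middle. The sum of diagrams is
therefore
\[
2M\hat s^2(e^*\cdot\epsilon')
\left[\frac1{D_0D_1}+\frac1{D_0D_2}-\frac1{D_1D_2}\right]
=-4M\hat s^2(e^*\cdot\epsilon')\left(\frac1{D_1}+\frac1{D_2}\right)\Phi(l,l').
\]
Here the quark denominators satisfy $D_0=-(M^2+|q|^2)/2$ and
$D_1+D_2=-(M^2+|l-l'|^2)/2$, and
\begin{equation}
\Phi(l,l')=\frac1{M^2+|l+l'|^2}-\frac1{M^2+|l-l'|^2}
\label{eq:Phi}
\end{equation}
is the impact factor of \cite{GPS}. The integral of $1/D_1+1/D_2$ over the
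longitudinal variable $k_1\cdot l$ is $-2\pi i$. The integrated vertex is thus
$i\pi g_s^3fM\hat s^2d^{abc}(e^*\cdot\epsilon')\Phi/(2N_c)$.

Two such vertices are joined with the factor $(2/\hat s)^2$ from the gluon
propagators, $2/\hat s$ from the Jacobian, $(2\pi)^{-4}$ from the loop and $1/2$
for identical gluons. With $d^{acd}d^{bcd}=5\delta^{ab}/3$, the helicity
conserving amplitudes are, up to a phase,
\[
\mathcal M=\frac{80\pi^2}{27}\,
\frac{\alpha_s^3f_1f_2\,\hat s}{M_1^2M_2^2}\,\delta^{ab}F,\qquad
F=\frac{M_1^3M_2^3}{4\pi}\int\frac{d^2l}{|l|^2|l'|^2}\,\Phi_1\Phi_2 .
\]
Averaging over colours and helicities gives, in the forward peak,
\begin{equation}
\frac{d\hat\sigma}{d\hat t}=\sigma_0F^2,\qquad
\sigma_0=\frac{50\pi^3\alpha_s^6f_1^2f_2^2}{729M_1^4M_2^4}
=\frac{25\pi^3\alpha_s^6f_1^2f_2^2}{93312\,m_c^4m_b^4}.
\label{eq:born}
\end{equation}
The function $F$ is the same as in \cite{Luchinsky,LLP}, but (\ref{eq:born}) is
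twice the cross section given there. Their coefficient is recovered if the
factor $1/2$ appropriate for identical mesons is inserted. As a check, our
vertex with the incoming gluon replaced by a photon reproduces Ryskin's
photoproduction formula
$d\sigma/dt|_{t=0}=16\pi^3\alpha_s^2\Gamma_{ee}(xg)^2/(3\alpha M^5)$
\cite{Ryskin}.

It is convenient to introduce the variables
\[
w=\frac{l}{l'}=e^{\eta+i\theta},\qquad
\zeta=\frac{l-l'}{q}=\frac{w-1}{w+1},\qquad r=|\zeta|^2,\qquad
x=\frac{\cos\theta}{\cosh\eta}=\frac{1-r}{1+r}.
\]
In these terms
\begin{equation}
M^2\Phi=-\frac{1-\beta^2}2\,\varphi_\beta,\qquad
\varphi_\beta=\frac{x}{1+\beta x},\qquad
\beta=\frac{M^2-|q|^2}{M^2+|q|^2},
\label{eq:phi}
\end{equation}
and the measure becomes
\begin{equation}
\frac{|q|^2d^2l}{|l|^2|l'|^2}=d\eta\,d\theta=\frac{4\,d^2\zeta}{|1-\zeta^2|^2}
\;\to\;2\pi\frac{dx}{|x|}\,\langle\dots\rangle .
\label{eq:measure}
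\end{equation}
The brackets denote the average over $\arg\zeta$ with the normalised weight
$|1-r^2|/|1-\zeta^2|^2$. The lowest order integral is now elementary:
\begin{align}
S(0)&\equiv\int d\eta\,d\theta\,\varphi_{\beta_1}\varphi_{\beta_2}
=2\pi\int_{-1}^1\frac{|x|\,dx}{(1+\beta_1x)(1+\beta_2x)}
=2\pi\frac{G_1-G_2}{\beta_1-\beta_2},\label{eq:S0}\\
F&=\frac{M_1^3M_2^3\,(G_1-G_2)}{(M_1^2-M_2^2)(M_1^2+|q|^2)(M_2^2+|q|^2)},
\qquad G_i=-\frac{\ln(1-\beta_i^2)}{\beta_i}.\label{eq:F}
\end{align}
Expression (\ref{eq:F}) replaces the numerical fit of \cite{LLP}. It is positive
for all $q$.

\subsection{Sum of leading logarithms}

A single reggeized gluon cannot turn a gluon into a colour-singlet vector meson,
and each reggeon beyond the second costs $\alpha_s$ without a factor $Y$. The LL
amplitude is therefore obtained by evolving one impact factor with the
non-forward BFKL equation \cite{BFKL,FF}. For an octet pair, symmetric or
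antisymmetric, this equation reads
\begin{align}
\frac{\partial\Phi(l)}{\partial Y}&=[\omega(l)+\omega(l')]\Phi(l)
+\frac{\ab}{4\pi}\int\frac{d^2k}{|k|^2|k'|^2}
\left[\frac{|l|^2|k'|^2+|l'|^2|k|^2}{|l-k|^2}-|q|^2\right]\Phi(k),
\label{eq:BFKL}\\
\omega(l)&=-\frac{\ab}{4\pi}\int\frac{|l|^2\,d^2k}{|k|^2|l-k|^2},
\qquad k'=q-k ,\nonumber
\end{align}
with dimensional regularisation understood. In $2-2\varepsilon$ dimensions
\[
2\omega(q)=\frac{\ab\Gamma(1+\varepsilon)}{\varepsilon\,(\pi|q|^2)^{\varepsilon}}
+O(\varepsilon),\qquad
\ab\int_{|k|<\mu}\frac{d^{2-2\varepsilon}k}{\pi|k|^2}
=-\frac{\ab}{\varepsilon\,\Gamma(1-\varepsilon)(\pi\mu^2)^{\varepsilon}} .
\]
The second integral is the probability per unit rapidity to emit a real gluon
softer than $\mu$ (see section \ref{sec:hadronic}). Including such gluons, we
may set $\omega(q)=-(\ab/2)\ln(|q|^2/\mu^2)$.

For constant $\Phi$ the right-hand side of (\ref{eq:BFKL}) is $\omega(q)\Phi$.
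This bootstrap relation is the reason why the channels with one exchanged gluon
contain only a Regge pole. The impact factor (\ref{eq:Phi}) is not constant, so
we subtract the bootstrap relation and use $lk'-l'k=q(l-k)$. With
$v=k/k'=e^{\eta'+i\theta'}$ the right-hand side becomes
$[\omega(q)+\ab K]\Phi$, where
\begin{align}
K\Phi(w)&=\frac1{2\pi}\RE\int\frac{w\,d^2v}{v\,|v-w|^2}\,[\Phi(v)-\Phi(w)]
\nonumber\\
&=\frac1{4\pi}\int d\eta'd\theta'\,
\frac{\cos(\theta-\theta')\,[\Phi(v)-\Phi(w)]}
{\cosh(\eta-\eta')-\cos(\theta-\theta')} .
\label{eq:K}
\end{align}
The operator $K$ is finite and commutes with shifts of $\eta$ and $\theta$, so
its eigenfunctions are $e^{i\nu\eta+in\theta}$. Since
$\int_0^{2\pi}d\theta\,e^{in\theta}/(\cosh\eta-\cos\theta)
=2\pi e^{-|n\eta|}/\sinh|\eta|$, the eigenvalues are
\begin{align}
\chi(\nu,n)&=\int_0^\infty\frac{d\eta}{\sinh\eta}
\left[\frac{e^{-|n+1|\eta}+e^{-|n-1|\eta}}2\cos\nu\eta-e^{-\eta}\right]\nonumber\\
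&=\psi(1)-\frac12\sum_\pm\RE\,\psi\!\left(\frac{|n\pm1|+1+i\nu}2\right).
\label{eq:chi}
\end{align}
This is the spectrum of \cite{BLS}, where our $\nu$ is denoted by $2\nu$.

It remains to project the impact factors on these eigenfunctions. The series
$\varphi_\beta=\sum_{j\ge1}(-\beta)^{j-1}x^j$ can be integrated term by term,
because $|\beta|<1$ and $|x|\le1/\cosh\eta$. Using
\[
\int\frac{e^{i\nu\eta}d\eta}{\cosh^j\eta}
=\frac{2^{j-1}}{\Gamma(j)}\left|\Gamma\!\left(\frac{j+i\nu}2\right)\right|^2,
\qquad
\int_0^{2\pi}e^{in\theta}\cos^j\theta\,d\theta
=\frac{2\pi}{2^j}\binom{j}{\frac{j+n}2},
\]
where the second integral vanishes unless $j=|n|,|n|+2,\dots$, we find the
Fourier transform
\begin{align}
\tilde\varphi_\beta(\nu,n)&=\pi\sum_{j=|n|,|n|+2,\dots}
\frac{j\,(-\beta)^{j-1}\left|\Gamma\!\left(\frac{j+i\nu}2\right)\right|^2}
{\left(\frac{j+n}2\right)!\left(\frac{j-n}2\right)!}\label{eq:series}\\
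&=-\frac{\pi|\Gamma(z)|^2}{|n|!}\,\frac{\partial}{\partial\beta}
\left[(-\beta)^{|n|}\,{}_2F_1(z,\bar z;|n|+1;\beta^2)\right],
\qquad z=\frac{|n|+i\nu}2 .\nonumber
\end{align}
The term $j=0$ is absent from the sum. By Parseval's identity, the LL amplitude
is obtained from the lowest order one by replacing $F$ with
\begin{equation}
\boxed{\begin{gathered}
\mathcal F=\left(\frac{\mu^2}{|q|^2}\right)^{\lambda/2}F\,R(\lambda),\qquad
R(\lambda)=\frac{S(\lambda)}{S(0)},\\
S(\lambda)=\frac1{4\pi^2}\sum_{n=-\infty}^\infty\int_{-\infty}^\infty d\nu\,
\tilde\varphi_{\beta_1}(\nu,n)\,\tilde\varphi_{\beta_2}(\nu,n)\,
e^{\lambda\chi(\nu,n)} .
\end{gathered}}
\label{eq:master}
\end{equation}
The first factor in $\mathcal F$ is the usual gluon Regge factor. The factor $R$
is finite and distinguishes this channel from one-gluon exchange. We write
$R=1+c\lambda+O(\lambda^2)$, so that $c=S'(0)/S(0)$.

Three properties follow from (\ref{eq:master}). First, the substitution
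$p_T\to M_1M_2/p_T$ sends $(\beta_1,\beta_2)$ to $(-\beta_2,-\beta_1)$, and
therefore leaves $R$ unchanged.

Second, the function $\RE\,\psi(y+i\nu/2)$ at $y>0$ increases with $|\nu|$, and
$\psi(y)$ increases with $y$. Hence $\chi\le0$ for $|n|\ne1$, and the absolute
maximum is at $n=\pm1$, $\nu=0$:
\[
\chi(\nu,\pm1)=\chi_*-D\nu^2+\dots,\qquad \chi_*=2\ln2-1,\qquad
D=\tfrac74\zeta(3)-1 .
\]
From (\ref{eq:series}) we have $\tilde\varphi_\beta(0,\pm1)=\pi^2h(\beta)$ with
$h(\beta)={}_2F_1(\frac12,\frac32;2;\beta^2)\ge1$. Laplace's method gives
\begin{equation}
R(\lambda)\simeq\frac{\pi^2h(\beta_1)h(\beta_2)}{2S(0)}
\sqrt{\frac{\pi}{D\lambda}}\;e^{\chi_*\lambda},\qquad\lambda\to\infty .
\label{eq:asym}
\end{equation}
The coefficient never vanishes. Thus at every $q\neq0$ the leading singularity
of the amplitude is a cut at $j=1+\omega(q)+\chi_*\ab$, above the gluon pole.

Third, for given $n$ all terms of (\ref{eq:series}) have the same sign. If
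$\beta_1\beta_2\ge0$, the product of the two transforms is non-negative, and $R$
is the mean of $e^{\lambda\chi}$ with respect to a probability measure. Jensen's
inequality and $\chi\le\chi_*$ then give, for all $\lambda\ge0$,
\begin{equation}
e^{c\lambda}\le R(\lambda)\le e^{\chi_*\lambda}
\qquad(p_T\le M_1\ \text{or}\ p_T\ge M_2).
\label{eq:bounds}
\end{equation}
For equal masses these bounds hold at every $p_T$.

\subsection{The first correction}

Let us now calculate $c$ directly in momentum space, which also tests
(\ref{eq:master}). Put $\rho=(1+\beta)/(1-\beta)$ and $u=1/(\rho+r)$. Then
$\varphi_\beta=2u/(1-\beta)^2+\text{const}$. In the variable $\zeta$ the kernel
(\ref{eq:K}) is
\[
Ku=\frac1{2\pi}\RE\int d^2\xi
\left(\frac1{\xi-\zeta}-\frac1{\xi+1}\right)
\left(\frac1{\bar\xi-\bar\zeta}-\frac1{\bar\xi-1}\right)[u(\xi)-u(\zeta)].
\]
Only one integral is needed. Taking the angular integration by residues, one
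finds
\begin{gather*}
\int\frac{d^2\xi}{(\xi-\xi_1)(\bar\xi-\bar\xi_2)(\rho+|\xi|^2)}
=\frac{\pi L(\xi_1,\xi_2)}{\rho+\xi_1\bar\xi_2},\\
L(\xi_1,\xi_2)=\ln\frac{(\rho+|\xi_1|^2)(\rho+|\xi_2|^2)}{\rho\,|\xi_1-\xi_2|^2}.
\end{gather*}
The part with the constant $u(\zeta)$ follows from the limit $\rho\to\infty$ of
this formula. The term with $\xi_1,\xi_2\to\zeta$ vanishes after the
subtraction, and the other three give
\begin{align}
2Ku=\RE\Big\{&\Big(u-\frac1{\rho+\zeta}\Big)L(\zeta,1)
+\Big(u-\frac1{\rho-\bar\zeta}\Big)L(-1,\zeta)\nonumber\\
&-\Big(u-\frac1{\rho-1}\Big)L(-1,1)\Big\}.
\label{eq:Ku}
\end{align}

The first two terms have equal angular averages. For $r<1$ the weight in
(\ref{eq:measure}) is the half-sum of the Poisson kernels
$(1-r)/|1\mp\zeta|^2$. We split
$\ln|1-\zeta|^2=\ln(1-\zeta)+\ln(1-\bar\zeta)$ and close the contour inside the
circle for the first logarithm and outside it for the second. The result is
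\begin{align*}
\langle L(\zeta,1)\rangle&=\ln\frac{(\rho+r)(\rho+1)}{\rho(1-r^2)},\\
\left\langle\frac{L(\zeta,1)}{\rho+\zeta}\right\rangle&=\frac12\sum_\pm
\left[\frac1{\rho\pm r}\ln\frac{\rho+1}{1\mp r}
+\frac1{\rho\pm1}\ln\frac{\rho+r}{\rho(1\mp r)}\right].
\end{align*}
It is enough to derive this for $\rho>1$. Both sides are analytic at all
$\rho>0$, because $L(\zeta,1)=\ln[1+|\rho+\zeta|^2/(\rho|1-\zeta|^2)]$.
Returning to $x$ and $\beta$, we get $\langle K\varphi_\beta\rangle=N_\beta(x)$
for $x>0$, where
\[
2N_\beta(x)=\frac{x}{1+\beta x}\ln\frac{(1+\beta x)^2(1+x)}{(1+\beta)x}
-\frac1{\beta+x}\ln\frac{1+x}{1-\beta}
-\frac{\ln[(1+\beta x)(1-\beta)]}{\beta}.
\]
The region $x<0$ is covered by $\varphi_\beta(-w)=-\varphi_{-\beta}(w)$. Writing
$a=\beta_1$ and $b=\beta_2$, we have
\begin{equation}
S'(0)=2\pi\sum_\pm\int_0^1\frac{N_{\pm b}(x)\,dx}{1\pm ax}.
\label{eq:S1int}
\end{equation}

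Let $A_\pm=\ln(1\pm a)$ and $B_\pm=\ln(1\pm b)$. After partial fractioning,
three non-elementary integrals remain:
\begin{align*}
\sum_\pm\int_0^1\ln\frac{1+x}{x}\;d\ln(1\pm ax)&=A_+A_-,\\
\sum_\pm\int_0^1\ln(1\pm bx)\;d\ln(1\pm ax)&=Z+\tfrac12(A_+B_++A_-B_-),\\
\sum_\pm\int_0^1\ln\frac{1+x}{1\mp b}\;d\ln\left|\frac{x\pm b}{1\pm ax}\right|&=U,
\end{align*}
with
\begin{align*}
Z&=\frac{\Li(a^2)-\Li(b^2)}2+\sum_\pm\left[\Li\!\left(1-\frac{1\pm b}{1\pm a}\right)
+\frac{A_\pm(A_\pm-B_\pm)}2\right],\\
U&=\frac{\pi^2}6-\frac{\Li(a^2)+\Li(b^2)}2-(A_+-B_+)(A_--B_-).
\end{align*}
To verify them, differentiate the first and third with respect to $a$ and the
second with respect to $b$, which makes the integrals elementary. The first
vanishes at $a=0$ and the second at $b=0$. The third at $a=0$ equals
$\sum_\pm[\Li(\mp b/(1\mp b))-\Li(-(1\pm b)/(1\mp b))]$, which reduces to $U$ by
the Landen and inversion identities. Collecting the terms we obtain
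\begin{align}
\frac{S'(0)}\pi={}&\frac{aB_+B_--bA_+A_--(a+b)Z}{ab\,(a-b)}\nonumber\\
&-\frac1{ab}\sum_\pm A_\pm\Big(B_\mp+\frac{B_\pm}2\Big)-\frac{U}{1-ab}.
\label{eq:S1}
\end{align}
The singularities at $a=0$, $b=0$ and $a=b$ are removable.

The function $Z$ is antisymmetric, so (\ref{eq:S1}) is symmetric under
$a\leftrightarrow b$. This is required by hermiticity of $K$ but is not visible
in (\ref{eq:S1int}). Further, the expansion of (\ref{eq:S1}) has the constant
term $2-\pi^2/6$ and the coefficient $4/3-\pi^2/6$ of $ab$. The same two numbers
follow from (\ref{eq:master}) with the terms $j=1$ and $j=2$ of
(\ref{eq:series}).

\subsection{Forward amplitude}

At $q=0$ the variable $w$ degenerates, but all orders can be summed in closed
form. The forward octet equation was also considered in the appendix of
\cite{BLS}, and here we solve it for the initial condition (\ref{eq:Phi}). With
$\delta=\lambda/2$, equation (\ref{eq:BFKL}) becomes
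\[
\partial_\delta\Phi=\left[\hat\chi_0-\ln(|l|^2/\mu^2)\right]\Phi,\qquad
\hat\chi_0|l|^{2\gamma}=[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)]\,|l|^{2\gamma},
\]
where $\hat\chi_0$ is the ordinary singlet kernel. Direct substitution shows
that the power $|l|^{2\gamma}$ evolves into
\[
e^{-2\gamma_E\delta}\,
\frac{\Gamma(\gamma-\delta)\Gamma(1-\gamma)}{\Gamma(\gamma)\Gamma(1-\gamma+\delta)}
\left(\frac{\mu^2}{|l|^2}\right)^{\delta}|l|^{2\gamma},
\qquad\delta<\RE\,\gamma<1 .
\]
The initial condition is
\[
M_1^2\Phi_1=\frac{|l|^2}{|l|^2+m_c^2}
=\int\frac{d\gamma}{2\pi i}\,\Gamma(\gamma)\Gamma(1-\gamma)
\left(\frac{|l|^2}{m_c^2}\right)^\gamma .
\]
We evolve it, shift $\gamma\to\gamma+\delta$ and integrate with $\Phi_2$. This
gives
\[
\mathcal F\big|_{q=0}=\frac{m_c}{m_b}\,e^{-2\gamma_E\delta}
\left(\frac{\mu^2}{m_c^2}\right)^\delta
\int\frac{d\gamma}{2\pi i}\,\Gamma^2(\gamma)\,\Gamma^2(1-\delta-\gamma)
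\left(\frac{m_b^2}{m_c^2}\right)^\gamma .
\]
The product $\Gamma(\gamma)\Gamma(1-\delta-\gamma)$ is the Mellin transform of
$\Gamma(1-\delta)(1+y)^{\delta-1}$. By the convolution theorem, for $\lambda<2$,
\begin{equation}
\mathcal F\big|_{q=0}=e^{-\gamma_E\lambda}\,\Gamma^2\!\Big(1-\frac\lambda2\Big)
\left(\frac{4\mu^2}{M_1M_2}\right)^{\lambda/2}
\int_{-\infty}^\infty\!d\tau
\left(2\cosh\tau+\frac{M_1}{M_2}+\frac{M_2}{M_1}\right)^{\lambda/2-1}.
\label{eq:forward}
\end{equation}
The last integral is a Legendre function of the second kind. For $M_1=M_2$ it
equals $\Gamma^2(1-\lambda/2)/\Gamma(2-\lambda)$. The first order of
(\ref{eq:forward}) corresponds to
\begin{equation}
c\to\ln\frac{2p_T}{M_1}+\frac{\Li(1-M_1^2/M_2^2)}{\ln(M_2^2/M_1^2)},
\qquad p_T\to0 .
\label{eq:c0}
\end{equation}
The limit $a,b\to1$ of (\ref{eq:S1}) and (\ref{eq:S0}) gives the same
expression, which is one more independent check.

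\section{Hadronic Cross Sections\label{sec:hadronic}}

The dependence on $\mu$ must cancel against real radiation. Denote by $\kappa$
the total transverse momentum of the pair, and consider the inclusive cross
section with the cut $|\kappa|<\kappa_0$, where $\kappa_0\ll p_T,M_1$. This is
the back-to-back region, in which the SPS contribution is peaked and the DPS one
is smooth. We keep all LL terms that do not vanish as a power of $\kappa_0$.

In the LL approximation, real gluons are ordered in rapidity and are attached to
either reggeon by the Lipatov vertex. When a reggeon changes its momentum from
$l_1$ to $l_2=l_1-k$, this vertex is proportional to $T^c\,l_1\bar l_2/\bar k$
for one helicity and to the conjugate expression for the other \cite{BLS}. For
$|k|\ll|l_1|$ the numerator cancels the extra propagator, and only the eikonal
factor $T^c/\bar k$ remains.

Soft emission from the pair is thus proportional to its total colour generator
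$T_1^c+T_2^c$. This operator commutes with the evolution and maps the symmetric
octet to itself, with Casimir $N_c$. Soft gluons are therefore emitted
independently, with probability $\ab\,dy\,d^2k/(\pi|k|^2)$, and they do not
change $R$. The same exponentiation is familiar for a single reggeon \cite{MC}.

The remaining configurations are suppressed by powers of $\kappa_0$, order by
order in $\lambda$:
\begin{itemize}
\item A reggeon as soft as the emitted gluons corresponds to large $|\eta|$.
Both $\varphi_\beta$ and the kernel (\ref{eq:K}) decrease as $e^{-|\eta|}$, so
$K^m\varphi_\beta=O(|\eta|^me^{-|\eta|})$. The wave function in this region is
small by a power of the soft momentum.
\item A hard gluon has to be balanced by another one to within $\kappa_0$. This
costs a phase space factor $\kappa_0^2$.
\item A vector meson can also be produced from one reggeon together with a gluon
close to it in rapidity, as in the double real diagrams of \cite{SZ}. This
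vertex has no soft singularity \cite{LSYZ}, so these diagrams give no peak at
$\kappa=0$.
\end{itemize}

The soft gluons are summed in impact parameter space \cite{PP}. Together with
the square of the Regge factor in (\ref{eq:master}) they give
\[
\lim_{\mu\to0}\exp\left\{\lambda\ln\frac{\mu^2}{p_T^2}
+\lambda\int_{\mu^2}^\infty\frac{dk^2}{k^2}J_0(kb_\perp)\right\}
=\left(\frac{4e^{-2\gamma_E}}{b_\perp^2p_T^2}\right)^\lambda ,
\]
and $\mu$ has cancelled. Transforming back and integrating over
$|\kappa|<\kappa_0$, we get
\begin{equation}
W=e^{-2\gamma_E\lambda}\,\frac{\Gamma(1-\lambda)}{\Gamma(1+\lambda)}
\left(\frac{\kappa_0^2}{p_T^2}\right)^\lambda,\qquad\lambda<1 .
\label{eq:W}
\end{equation}
At $\lambda=1$ this term becomes as small as the neglected powers of $\kappa_0$.

The $\chi_c\chi_b$ and CO channels proceed at large $Y$ through one reggeized
gluon. They acquire the same factor $W$, but have $R=1$. For the three SPS
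channels of \cite{Luchinsky} we therefore obtain
\begin{equation}
\boxed{\;
\frac{d\sigma(|\kappa|<\kappa_0)}{dy_1dy_2dp_T^2}
=x_1f_g(x_1)\,x_2f_g(x_2)\,W
\left[\sigma_0F^2R^2+\frac{d\hat\sigma_{\chi_c\chi_b}}{d\hat t}
+\frac{d\hat\sigma_{\rm CO}}{d\hat t}\right].\;}
\label{eq:hadr}
\end{equation}
Here $f_g$ is the gluon distribution, $Y=y_1-y_2>0$, and
$x_{1,2}=(M_{1,2}^2+p_T^2)^{1/2}e^{\pm y_{1,2}}/\sqrt s$. The last two terms are
the lowest order cross sections \cite{LLP,SZ}. For feed-down, the kinematic
variables refer to the parent states. One may also replace $\sigma_0F^2$ by the
exact one-loop cross section of \cite{SZ}. The loop-induced term then coincides
with that of \cite{SZ} at order $\alpha_s^6$ and contains in addition all the
leading logarithms.

At the first order the cut on $\kappa$ can be removed. For emission of one gluon
of any transverse momentum, the two reggeons contribute equally, and each
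$T_i^c$ between symmetric octets is half of the total generator. The Lipatov
vertex then replaces $F$ by
\[
F_1(q,\kappa)=\frac{M_1^3M_2^3}{4\pi}\int
\frac{d^2l\;\Phi_1(l,q-l)\,\Phi_2(l,q-\kappa-l)}
{|l|^2\,(q-l)\,(\bar q-\bar\kappa-\bar l)},\qquad F_1(q,0)=F .
\]
The inclusive $\alpha_s^7Y$ correction to the loop-induced $p_T$ spectrum of
$J/\psi$ is the finite expression
\begin{equation}
\frac{d\Delta\hat\sigma}{dp_T^2}=\lambda\sigma_0\left\{2cF^2+
\int\frac{d^2\kappa}{\pi|\kappa|^2}
\Big[|F_1(q,\kappa)|^2-F^2\,\Theta(p_T-|\kappa|)\Big]\right\}.
\label{eq:incl}
\end{equation}

According to (\ref{eq:hadr}), the ratio of the direct channel to either of the
other two is multiplied by $R^2$. This factor does not depend on gluon
distributions, NRQCD matrix elements or $\kappa_0$. For $M_1=3.097\ \GeV$ and
$M_2=9.460\ \GeV$, formulas (\ref{eq:S0}), (\ref{eq:F}) and (\ref{eq:S1}) give
the values listed in table \ref{tab:c}.

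\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$p_T$ & $M_1$ & $\sqrt{M_1M_2}$ & $M_2$\\
\hline\hline
$F$ & 0.216 & 0.080 & 0.023\\
\hline
$c$ & 0.134 & 0.224 & 0.134\\
\hline
\end{tabular}
\caption{The lowest order function $F$ and the coefficient $c$ in
$R^2=1+2c\lambda+\dots$\label{tab:c}}
\end{table}

Take for example $\alpha_s=0.2$ and $Y=4$, so that $\lambda=0.76$. The first
correction raises the relative weight of the direct channel by about $20\%$ at
$p_T=M_1$ or $M_2$, and by $34\%$ at $p_T=\sqrt{M_1M_2}$. At $p_T=M_1$ or $M_2$
the sum of all orders satisfies $1.2<R^2<1.81$, by (\ref{eq:bounds}). At very
small $p_T$ the correction has the opposite sign, since (\ref{eq:c0}) gives
$c\simeq\ln(p_T/0.87\ \GeV)$.

\section{Conclusion}

We have extended the direct colour-singlet contribution to $J/\psi\,\Upsilon$
production from the order $\alpha_s^6$ of \cite{Luchinsky,LLP,SZ} to all orders
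in the LL approximation. The amplitude is given by (\ref{eq:master}), its first
correction by (\ref{eq:S1}), and its forward value by (\ref{eq:forward}). These
results lead to the cross section (\ref{eq:hadr}) for back-to-back pairs and to
the inclusive correction (\ref{eq:incl}). We also find that the lowest order
high energy cross section of \cite{Luchinsky,LLP} should be doubled. With
$M_1=M_2$ the same factor $R$ applies to the loop-induced production of $J/\psi$
pairs studied in \cite{LSYZ}.

In parton scattering, two-reggeon exchange is a correction to the gluon pole
\cite{CH}. In the present reaction the pole is forbidden, so the octet Regge cut
is the leading term of the amplitude. As a result, the ratio of the direct
channel to the $\chi_c\chi_b$ and CO ones, which tends to a constant at lowest
order, acquires the $Y$ dependence $R^2$.

The accuracy of these results is that of the LL approximation. The scale of
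$\alpha_s$ is not fixed, and corrections without a factor $Y$ are not included,
among them the Sudakov logarithms $\alpha_s\ln^2(p_T/\kappa_0)$. Summing all
orders without a cut on $\kappa$ requires the four-reggeon equation \cite{BKP},
which we have not solved. We have not carried out the convolution with gluon
distributions, and our results do not change the conclusion of
\cite{Luchinsky,SZ} that DPS dominates the total rate. The LHCb acceptance
allows only $Y<2.5$, so the wider rapidity coverage of ATLAS and CMS is better
suited to test the predicted $Y$ dependence.

\end{document}
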